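\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pointwise dispersive estimates for magnetic operators]{Pointwise dispersive estimates for two-dimensional magnetic Schr\"odinger operators with critical potentials}
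\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Aharonov-Bohm operator with flux $\alpha$ plus a real potential $V=\mathcal O(|x|^{-2})$, with no regularity, symmetry or smallness assumed. We show that $e^{-itH}P_c$ obeys a pointwise dispersive estimate exactly when the heat kernel obeys the matching bound on the diagonal. If $\mu=\operatorname{dist}(\alpha,\Z)>0$, $V$ is integrable and zero is regular, we obtain the sharp kernel bound $C|t|^{-1}\min\{1,|x||y|/|t|\}^{\mu}$, together with the leading term as $t\to\infty$ for the optimal weights. We also find the exact exponent in the presence of zero resonances and eigenvalues, and prove the analogous bound for every smooth compactly supported magnetic field.
\end{abstract}

\maketitle

\section{\bf Introduction}

How fast the solutions of a Schr\"odinger equation decay depends on the behavior of the generator near zero energy, \cite{JK}. In the plane, Schlag \cite{Sc} proved that
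\begin{equation}\label{schlag}
\|e^{-itH}P_c\|_{L^1\to L^\infty}\le C\,|t|^{-1}
\end{equation}
for $H=-\Delta+V$, if zero is regular and $|V|\le C(1+|x|)^{-\beta}$ with $\beta>3$. Here $P_c$ is the projection onto the continuous subspace. An s-wave resonance was admitted in \cite{EG}, under stronger decay. Scaling points to $\beta=2$ as the borderline, and in dimension three a scaling critical class was reached in \cite{BG}.

A magnetic field accelerates the decay. Let $H_\alpha$ be the Aharonov-Bohm operator with flux $\alpha$ and let $\mu=\operatorname{dist}(\alpha,\Z)$. Estimate \eqref{schlag} for $H_\alpha$ is due to \cite{F1}, and Grillo and Kova\v r\'\i k \cite{GK} refined it to
\begin{equation}\label{gk}
|e^{-itH_\alpha}(x,y)|\le C\,|t|^{-1}\min\{1,|x||y|/|t|\}^{\mu}.
\end{equation}
Their main theorem, \cite[Thm.~3.6]{GK}, concerns $H_\alpha+V$ with $V$ bounded, compactly supported and without zero resonance. It gives the leading term, of order $t^{-1-\mu}$, between $L^2$ spaces with the weights $e^{\pm|x|^4}$.

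Later work went in two directions. Pointwise and $L^p$ bounds were obtained for homogeneous potentials $a(\theta)r^{-2}$ with $a$ at least Lipschitz, see \cite{F2,FGK,GYZZ,DGZ}. For non-homogeneous operators the decay estimates known to us are local or in weighted $L^2$ spaces. Kova\v r\'\i k \cite{Ko} obtained the rate $t^{-1-\mu}$ for smooth fields, $\beta>3$ and weights $(1+|x|)^s$ with $s>5/2$, and asked for an $L^1\to L^\infty$ version. Low energy expansions for several poles are given in \cite{CDY}.

The purpose of this paper is to decide when \eqref{gk} survives a perturbation. Theorem \ref{thm-1} gives a necessary and sufficient condition in the whole class $|V|\le M|x|^{-2}$. Theorem \ref{thm-2} deduces \eqref{gk}, with no loss, for integrable $V$, and extends the asymptotics of \cite{GK} to the optimal weights $s>1+\mu$. Theorem \ref{thm-3} removes the hypothesis at zero energy. Corollary \ref{cor} lowers $\beta>3$ to $\beta>2$ in \eqref{schlag}, and Theorem \ref{thm-4} answers the question of \cite{Ko} for compactly supported fields.

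We rescale every dyadic energy interval to energy one and treat a neighborhood of the origin as a black box. The estimates that are uniform in the scale combine three known tools: the Carleman functional of Datchev \cite{Da}, the resolvent identity of Vodev \cite{Vo}, used for Aharonov-Bohm operators in \cite{CDY}, and Wiener algebras as in \cite{BG}. For smooth fields we add the gauge covariant parametrix of Cornean and Nenciu \cite{CN}. The results are stated in section \ref{sec-results} and proved in section \ref{sec-proofs}.

\section{\bf Preliminaries}

Let $\alpha\in\R$, $A_{ab}(x)=\alpha|x|^{-2}(-x_2,x_1)$ and
$$
L=(i\nabla+A_{ab})^2=-\pd_r^2-r^{-1}\pd_r+r^{-2}(i\pd_\theta+\alpha)^2\qquad\text{on }\ \R^2\setminus\{0\}.
$$
We write $H_\alpha$ for the Friedrichs extension of $L$ on $C_0^\infty(\R^2\setminus\{0\})$ and $Q_\alpha$ for its form. A gauge transformation $e^{im\theta}$ and a reflection reduce $\alpha$ to $\mu\in[0,1/2]$.

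\begin{assumption}\label{ass}
Throughout the paper $V$ is real, measurable, and $|V(x)|\le M|x|^{-2}$ for some $M$.
\end{assumption}

A \emph{realization} is any self-adjoint extension $H$ of $L+V$ on $C_0^\infty(\R^2\setminus\{0\})$, and $P=1_{(0,\infty)}(H)$. By $H_\alpha+V$ we mean the form sum. Away from the origin the coefficients are bounded, so the $H^2$ norm and the supremum of $u$ on a set are controlled by the $L^2$ norms of $u$ and $(L+V)u$ on a neighborhood. We call this, and its rescaled versions, the \emph{interior estimate}. It shows that $D(H)$ is invariant under the cut-offs used below.

The dilated operator $H_N$, $N>0$, is a realization for $V_N=N^{-2}V(\cdot/N)$, which satisfies Assumption \ref{ass} with the same $M$. It is determined by
$$
\Phi(N^{-2}H)(x,y)=N^2\,\Phi(H_N)(Nx,Ny).
$$

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$ norm, $\jb x=(1+|x|^2)^{1/2}$, and $(r,\theta)$, $(r',\theta')$ for the polar coordinates of $x,y$. The space of bounded operators from $\jb x^{-s}L^2$ to $\jb x^{s}L^2$ is $\mathscr B(s,-s)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi(x)=\chi(|x|)$ and $J=1-\chi$. Finally,
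$$
\nu_m=|m-\alpha|\quad(m\in\Z),\qquad w(s)=\min\{1,s\}^\sigma .
$$

\section{\bf Main results}\label{sec-results}

\subsection{Time decay for $e^{-it(H_\alpha+V)}$}

\begin{theorem}\label{thm-1}
Let $\alpha\in\R$ and let $H$ be a realization such that $1-P$ has finite rank. Let $-1<\sigma<1/2$, or let $\sigma=1/2$ and $V\in L^1$. The following statements, each with some constant $C$, are equivalent:
\begin{align}
|e^{-itH}P(x,y)|&\le C\,|t|^{-1}\,w(|x||y|/|t|), && t\neq0; \tag{$D_\sigma$}\\
e^{-tH}P(x,x)&\le C\,t^{-1}\,w(|x|^2/t), && t>0; \tag{$H_\sigma$}\\
|u(x)|&\le C\,w(\lambda|x|)\big(\lambda\|u\|+\lambda^{-1}\|Hu\|\big), && \lambda>0,\ u\in D(H)\cap\Ran P. \tag{$S_\sigma$}
\end{align}
When they hold, $P=P_c$.
\end{theorem}

For $\mu>0$ let $G_0=H_\alpha^{-1}$, see \eqref{g0}, and let $\NN$ be the space of bounded solutions of $(L+V)\psi=0$ in $\R^2\setminus\{0\}$. We call zero \emph{regular} if $\NN=\{0\}$. For bounded compactly supported $V$ this is the condition imposed in \cite{GK}.

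\begin{theorem}\label{thm-2}
Let $\mu>0$, $V\in L^1$, $H=H_\alpha+V$, and let zero be regular. Then
\begin{equation}\label{main}
|e^{-itH}P_c(x,y)|\le C\,|t|^{-1}\min\{1,|x||y|/|t|\}^{\mu},\qquad t\ne0.
\end{equation}
Moreover, with $\Psi_m=(1+G_0V)^{-1}(r^\mu e^{im\theta})$,
\begin{equation}\label{limit}
\lim_{t\to\infty}(it)^{1+\mu}e^{-itH}P_c(x,y)=\frac{1}{4^{1+\mu}\pi\,\Gamma(1+\mu)}\sum_{\nu_m=\mu}\Psi_m(x)\overline{\Psi_m(y)},
\end{equation}
pointwise and in $\mathscr B(s,-s)$ for every $s>1+\mu$. For $s\le1+\mu$ the operator $e^{-itH}P_c$ is not $\mathcal O(t^{-1-\mu})$ in $\mathscr B(s,-s)$.
\end{theorem}

This contains \cite[Thm.~3.6]{GK} and proves the extension to polynomial weights expected in the remark following it. For $0\ne\psi\in\NN$ let $\nu(\psi)$ be the supremum of all $s$ such that $\psi=\mathcal O(|x|^{-s})$ at infinity.

\begin{theorem}\label{thm-3}
Let $\mu>0$, $V\in L^1$, $V=\mathcal O(|x|^{-2-\eps})$ at infinity for some $\eps>0$, and $H=H_\alpha+V$. Define $\sigma_*$ by
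$$
1+\sigma_*=\min\Big(\{1+\mu\}\cup\{|\nu(\psi)-1|:\ 0\ne\psi\in\NN\}\Big).
$$
Then $1+\sigma_*\in\{\mu,\,1-\mu,\,1+\mu\}$. For $-1<\sigma\le\mu$, estimate $(D_\sigma)$ holds if and only if $\sigma\le\sigma_*$. In particular, \eqref{schlag} holds if and only if $\NN\subset L^1$, and then \eqref{main} holds too.
\end{theorem}

\begin{corollary}\label{cor}
Estimate \eqref{schlag} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $H=H_\alpha+V$, with any $\alpha\in\R$ and any $0\le V\le M|x|^{-2}$.
\item[(b)] $H=-\Delta+V$ with $|V|\le C\jb x^{-\beta}$, $\beta>2$, if no non-zero solution of $H\psi=0$ tends to zero at infinity. Thus an s-wave resonance is allowed.
\end{enumerate}
\end{corollary}

Neither the bound $|x|^{-2}$ nor the integrability in Theorem \ref{thm-2} can be dropped.

\begin{proposition}\label{prop-opt}
{\rm(a)} If $0\le M(r)\to\infty$ as $r\to\infty$, there is a smooth $V$ with $0\le V\le M(|x|)|x|^{-2}$ for which $H_\alpha+V$ violates $(D_0)$.

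{\rm(b)} Let $\mu>0$. Let $V\notin L^1$ be radial, vanish near the origin, and satisfy $-\frac12\mu^2|x|^{-2}\le V\le0$. Then $H_\alpha+V$ violates $(D_\mu)$.
\end{proposition}

\subsection{Time decay for smooth magnetic fields}

\begin{theorem}\label{thm-4}
Let $B\in C_0^\infty(\R^2)$ be real, $\alpha=\frac1{2\pi}\int B$, and let $A$ be smooth with $\operatorname{rot}A=B$. Then
$$
|e^{-it(i\nabla+A)^2}(x,y)|\le C\,|t|^{-1}\min\{1,\jb x\jb y/|t|\}^{\mu},\qquad t\ne0 .
$$
\end{theorem}

\begin{remark}
We do not treat smooth fields with unbounded support. Nor do we prove a pointwise form of the logarithmic gain found in \cite{Ko} for integer flux.
\end{remark}

\section{\bf Partial wave decomposition}

On the mode $e^{im\theta}$ the operator $L$ is the Bessel operator of order $\nu_m$. Let $\vartheta=\theta-\theta'$, taken in $(-\pi,\pi)$. For $t>0$, and also for imaginary $t$,
\begin{equation}\label{heat}
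e^{-tH_\alpha}(x,y)=\frac1{4\pi t}\,e^{-\frac{r^2+r'^2}{4t}}\sum_m I_{\nu_m}\Big(\frac{rr'}{2t}\Big)e^{im\vartheta},
\end{equation}
see \cite{F1,GK} (the index $m$ has the opposite sign in \cite{GK}). If $\mu>0$ and $q=\min\{r/r',r'/r\}$, then
\begin{equation}\label{g0}
G_0(x,y)=\frac1{4\pi}\sum_m\frac{q^{\nu_m}}{\nu_m}\,e^{im\vartheta},\qquad |G_0(x,y)|\ls q^\mu\log\frac{4\max\{r,r'\}}{|x-y|}.
\end{equation}
For $q\ge1/2$ the bound follows by comparison with the series of $\log|1-qe^{i\vartheta}|$. By Cauchy-Schwarz,
\begin{equation}\label{g0g}
|G_0g(x)|\ls|x|^\mu\lambda^{\mu-1}\|g\|\qquad\text{if }g=0\text{ for }|x|>2/\lambda.
\end{equation}

Let $\alpha=\mu$. In \eqref{heat} insert
$$
I_\nu(z)=\frac1\pi\int_0^\pi e^{z\cos s}\cos\nu s\,ds-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-z\cosh s-\nu s}ds
$$
and sum the Fourier series and the two geometric series. This gives the known formula, cf.~\cite{GYZZ},
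\begin{equation}\label{avg}
\Phi(H_\alpha)(x,y)=e^{i\alpha\vartheta}k_\Phi(|x-y|)-\int_0^\infty k_\Phi(d_s)\,b(s)\,ds,
\end{equation}
$$
d_s^2=r^2+r'^2+2rr'\cosh s,\qquad b(s)=\frac{\sin\pi\alpha}{\pi}\Big(\frac{e^{-\alpha s}}{1+e^{-s-i\vartheta}}+\frac{e^{\alpha s}}{1+e^{s-i\vartheta}}\Big),
$$
where $k_\Phi(|x-y|)$ is the kernel of $\Phi(-\Delta)$. It passes from heat kernels to resolvents by the Laplace transform and analytic continuation, and then to $\Phi\in C_0^\infty(\R_+)$ by Stone's formula.

For $s\ge1$ all derivatives of $b$ decay exponentially. For $s\le1$, $b$ is a bounded multiple of $\phi/(s^2+\phi^2)$, $\phi=\pi-|\vartheta|$, plus a function with bounded derivatives. Hence, uniformly in $\vartheta$,
\begin{equation}\label{b}
\int_0^\infty\tanh^n(s/2)\,|\pd_s^nb|\,ds\le C_n,\qquad n\ge0 .
\end{equation}
Write the free Green function as $\frac i4H_0^{(1)}(\zeta d)=e^{i\zeta d}\,\mathsf h(\zeta d)$. Recall that $|(s\pd_s)^n\mathsf h(s)|\le C_n|s|^{-1/2}$ in the closed first quadrant.

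\begin{lemma}\label{lem-free}
For $\zeta\neq0$ in the closed first quadrant, $(H_\alpha-\zeta^2)^{-1}$, or its boundary value, has the kernel
$$
e^{i\alpha\vartheta}e^{i\zeta|x-y|}\,\mathsf h(\zeta|x-y|)+e^{i\zeta(r+r')}a(\zeta,x,y),\qquad|(\zeta\pd_\zeta)^na|\le C_n|\zeta(r+r')|^{-1/2}.
$$
\end{lemma}

\begin{proof}
We may assume $\alpha=\mu$ and $\im\zeta>0$. By \eqref{avg}, $a=-\int e^{i\zeta u}\,\mathsf h(\zeta(d_0+u))\,b\,ds$ with $u=d_s-d_0$. On $e^{i\zeta u}$ the operator $\zeta\pd_\zeta$ acts as $u\pd_u=c(s)\pd_s$, where $c=\tanh(s/2)\cdot2d_s/(d_s+d_0)$. Since $|\pd_s^nd_s|\le C_nd_s$, the last fraction has bounded derivatives. Both $\zeta\pd_\zeta$ and $u\pd_u$ preserve the bounds on $\mathsf h(\zeta(d_0+u))$. Integrate by parts $n$ times and use \eqref{b}.
\end{proof}

\section{\bf Resolvent estimates}

\subsection{Behavior at unit energy}
Let $0<\delta\le1/4$ and $I=[10^{-2},10^2]$. We call a self-adjoint operator $H$ in $L^2(\R^2)$ \emph{admissible} if it extends $L+V$ on $C_0^\infty(\{|x|>\delta/8\})$ and
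\begin{equation}\label{adm}
\|1_{|x|<\delta}\,1_I(H)\|\le1/10 .
\end{equation}
In this subsection $H$ is admissible, and constants depend on $H$ only through $\alpha,M,\delta$. We put
$$
z=(\lambda+i\eps)^2,\qquad R=(H-z)^{-1},\qquad R_0=(H_\alpha-z)^{-1},
$$
with $1/4\le\lambda\le4$ and $0<\eps<10^{-2}$. All bounds are uniform in $\eps$.

\begin{lemma}\label{lem-lap}
$\|\jb x^{-1}R\jb x^{-1}\|\ls1$.
\end{lemma}

\begin{proof}
Let $u=Rf$ and $\|\cdot\|_\pm=\|\jb x^{\pm1}\cdot\|$. Put $u_1=J(4x/\delta)u$ and $f_1=(L+V-z)u_1$. For $k\geq1$ and $a=k^3$ set
$$
p=\frac r{a+r},\qquad\ell=\frac{p'}p=\frac a{r(a+r)},\qquad Q=k^2\ell^2-k\ell'.
$$
Regard $v=r^{1/2}p^ku_1$ and $h=r^{1/2}p^kf_1$ as functions of $r$ with values in $L^2(S^1)$. With $\Lambda=(i\pd_\theta+\alpha)^2$ and $\tilde V=V-\frac1{4r^2}$,
$$
-v''+2k\ell v'+r^{-2}\Lambda v-(z+Q-\tilde V)v=h .
$$
Hence $F=\|v'\|^2+(\re z+Q)\|v\|^2-r^{-2}\jb{\Lambda v,v}$ satisfies
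\begin{align*}
(p^2F)'={}&p^2\ell\big((4k+2)\|v'\|^2+2\re z\,\|v\|^2\big)+(p^2Q)'\|v\|^2\\
&+2p^2r^{-2}(r^{-1}-\ell)\jb{\Lambda v,v}+2p^2\re\jb{(\tilde V-i\im z)v-h,v'} .
\end{align*}
The third term is non-negative. For $r\ge\delta/4$ we have $|\tilde V|\ls\ell$ and $\ell\gtrsim\jb r^{-2}$, uniformly in $k$. Also $p^2Q=(k^2a^2+ka^2+2kar)(a+r)^{-4}$, so $|(p^2Q)'|\ls k^2a^{-1}p^2\ell$. For large $k$ the first term therefore absorbs the terms containing $Q$ and $\tilde V$. Integration in $r$ gives
$$
\|\ell^{1/2}p^{k+1}u_1\|^2\le C\|\ell^{-1/2}p^{k+1}f_1\|^2+C_k\im z\,\|u_1\|_{H^1}^2,
$$
with $C$ independent of $k$.

The commutator part of $f_1$ is supported in $r\le\delta/2$ and has norm $\ls\|u\|_-+\|f\|_+$. Moreover $p(\delta/2)\le\frac23p(\delta)$ and $\im z\,\|u\|^2\le\|f\|_+\|u\|_-$. Divide by $p(\delta)^{2k+2}$ and take $k$ large. For every $\gamma>0$ we get
\begin{equation}\label{ext}
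\|1_{|x|>\delta}\,u\|_-\le\gamma\|u\|_-+C_\gamma\|f\|_+ .
\end{equation}
Next, $(H-z)\chi u=\chi f+[L,\chi]u$. Split $\chi u$ by means of $1_I(H)$, and use \eqref{adm} and the interior estimate:
$$
\|1_{|x|<\delta}\,u\|\le\tfrac1{10}\|\chi u\|+C\|f\|_++C\|1_{|x|>\delta}\,u\|_- .
$$
Since $\|\chi u\|\le\sqrt5\,\|u\|_-$, this and \eqref{ext} with small $\gamma$ prove the lemma.
\end{proof}

Choose a real $\eta\in C_0^\infty(\{|x|<1\})$ such that $\eta_j=\eta(\cdot-j)$, $j\in\Z^2$, satisfy $\sum\eta_j^2=1$. For an operator function $F(\lambda)=\int e^{i\lambda\rho}\hat F(d\rho)$ and a weight $\omega$ define the matrix
$$
[F]_\omega(j,k)=\int\omega(\rho)\,\|\eta_j\hat F(d\rho)\eta_k\|,\qquad[F]=[F]_1 .
$$
Then $[FG]\le[F][G]$ entrywise. For a fixed operator, $[F](j,k)=\|\eta_jF\eta_k\|$. The norms are those of operators in $L^2$ unless stated otherwise. We also use $\X=\{u\in L^2:J(2x)u\in H^2\}$ and its dual, $\X\subset L^2\subset\X^*$. By the interior estimate, the $\X$ norm of $\eta_ju$ is controlled by the $L^2$ norms near $j$ of $u$ and $Hu$, or of $u$ and $H_\alpha u$.

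Let $\sg(j,k)=\jb{j-k}^{-1/2}$ and $\sd=\operatorname{diag}\jb j$. Since $\sum_{\jb l\sim D}\sg(j,l)^2\ls D^2/(D+|j|)$, Cauchy-Schwarz on dyadic shells gives
\begin{equation}\label{3g}
(\sg\,\sd^{-7/4}\sg)(j,k)\ls\jb j^{-1/4}\jb k^{-1/2},\qquad\text{and by symmetry}\qquad\sg\,\sd^{-7/4}\sg\ls\sg .
\end{equation}
With $W=[L,J]+VJ$ we have
\begin{equation}\label{res}
RJ=(J-RW)R_0,\qquad JR=R_0(J-W^*R).
\end{equation}
The blocks of $W$ and $W^*$ vanish for $|j-k|>2$. They are $\mathcal O(\jb j^{-2})$ as maps $\X\to L^2$ and $L^2\to\X^*$. As maps $\X\to\X^*$ they are $\mathcal O(m_j)$, where
$$
m_j=1_{|j|\le3}+\int_{|x-j|<1<|x|}|V|\,dx\ \ls\ \jb j^{-2}.
$$

\begin{lemma}\label{lem-fixed}
For each fixed $\lambda$, $[R]\ls\sg$ in the norms $L^2\to\X$ and $\X^*\to L^2$.
\end{lemma}

\begin{proof}
By the interior estimate and duality it suffices to work in $L^2$. For $R_0$ the claim follows from Lemma \ref{lem-free}. By \eqref{res}, $R=JR_0+RS=R_0J+S'R$ with $S=\chi-WR_0$ and $S'=\chi-R_0W^*$. Therefore
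$$
R=JR_0(1+S)+(1+S')R_0JS^2+S'^2RS^2 .
$$
Here $[S]\ls\sd^{-2}\sg$ and $[S']\ls\sg\,\sd^{-2}$, so the first two terms are $\ls\sg$ by \eqref{3g}. Also $[S^2](l,k)\ls\jb l^{-9/4}\jb k^{-1/2}$, whence $\|\jb xS^2\eta_k\|\ls\jb k^{-1/2}$, and similarly for $S'$. By Lemma \ref{lem-lap} the last term is $\ls\jb j^{-1/2}\jb k^{-1/2}\ls\sg(j,k)$.
\end{proof}

For $\tau\ge1$ put $\omega(\rho)=\min\{1,\jb\rho/\tau\}^2$ and
$$
\Omega(j,k)=\tau^{-1/2}\min\Big\{1,\frac{\jb j+\jb k}\tau\Big\}^{3/2},\qquad\kappa=\sum_lm_l\min\Big\{\frac{\jb l}\tau,\frac\tau{\jb l}\Big\}^{1/2}\ls1 .
$$

\begin{proposition}\label{prop-w}
If $\psi\in C_0^\infty(1/3,3)$, then $[\psi R]\ls\sg$ and $[\psi R]_\omega\ls\Omega+\kappa/\tau$, uniformly in $\tau$.
\end{proposition}

\begin{proof}
We shall use $\omega(\rho+\rho')\ls\omega(\rho)\jb{\rho'}^2$ and $\omega(\rho_1+\dots+\rho_n)\le n^2\sum\omega(\rho_i)$. By a partition of unity it suffices to treat $\psi$ supported in $|\lambda-\lambda_*|<h$, for one small $h$ chosen below. A star marks values at $\lambda_*$. Put
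$$
Z=\chi(|\lambda-\lambda_*|/h)\,(R_0-R_{0*}),\qquad e=\chi(|\lambda-\lambda_*|/h)\,(z-z_*).
$$

\emph{The free factors.} By Lemma \ref{lem-free}, after a fixed smooth cut-off in $\lambda$,
$$
\|\eta_j\hat R_0(\rho)\eta_k\|\ls\sum_{d\in\{|j-k|,\,|j|+|k|\}}\jb d^{-1/2}\jb{\rho-d}^{-4}.
$$
The Fourier transform of $\chi(|\lambda-\lambda_*|/h)(e^{i\lambda\rho}-e^{i\lambda_*\rho})$ has $L^1$ norm $\ls\min\{1,h|\rho|\}$. Hence
\begin{equation}\label{Z}
[Z]\ls\sg,\qquad[Z]\ls h^{1/8}\sd^{1/8}\sg\,\sd^{1/8},\qquad[Z]_\omega\le C_h\,\Omega .
\end{equation}
The operators $H_\alpha Z$ and $H_\alpha^2Z$ have the form of $Z$ with $R_0$ replaced by $zR_0$ and by $z+z^2R_0$. So \eqref{Z} holds even in the norm $\X^*\to\X$. Likewise $[e]\ls h$ and $[e]_\omega\le C_h\tau^{-2}$.

\emph{The expansion.} Insert $1=(1-J^2)+J^2$ in $R-R_*=(z-z_*)RR_*$ and use \eqref{res}. For $|\lambda-\lambda_*|\le h$ we obtain $R=F+RK$, where
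$$
F=R_*+JZ(J-W^*R_*),\qquad K=e(1-J^2)R_*-WZ(J-W^*R_*).
$$
Up to signs and factors $J$, the product $FK^n$ is a sum of $3^{n+1}$ words $E_0U_1E_1\cdots U_pE_p$. Here $p\le2n+1$, $E_i\in\{R_*,Z\}$ and $U_i\in\{W,W^*,e(1-J^2)\}$. Each word contains $s\ge n$ factors $Z$ or $e$.

Use the second bound of \eqref{Z} for the interior factors $Z$ and the first for those at the ends. By Lemma \ref{lem-fixed} and \eqref{3g}, every such word obeys
\begin{equation}\label{word}
[\,\cdot\,]\le C^{p+1}h^{(s-2)/8}\sg
\end{equation}
in the norms $L^2\to\X$ and $\X^*\to L^2$. In the same way the blocks of $RK^n$ tend to zero at each $\lambda$ if $h$ is small. Thus $R=\sum FK^n$ on the support of $\psi$, and $[\psi R]\ls\sg$.

\emph{The weight.} At the cost of a factor polynomial in $n$, the weight falls on a single factor $e$ or $Z$. In the first case, and for the word $R_*$, we use $\tau^{-2}\sg\ls\Omega$. In the second case we estimate that $Z$ as a map $\X^*\to\X$, its neighbors $U_i$ as maps $\X\to\X^*$, and the two remaining subwords by \eqref{word}. With $\sm=\operatorname{diag}m_l$, the result is at most
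$$
C_h\,C^{p+1}h^{(s-5)/8}\,(1+\sg\sm)\,\Omega\,(1+\sm\sg).
$$
The coefficients are summable over all words when $h$ is small. Finally, $\Omega(l,l')\ls\Omega(l,0)+\Omega(l',0)$ and $\sum_l\sg(j,l)m_l\ls1$. Separating $\jb l\le2\jb j$ from $\jb l>2\jb j$, we find
$$
\sum_l\sg(j,l)\,m_l\,\Omega(l,0)\ls\Omega(j,0)+\sum_lm_l\jb l^{-1/2}\Omega(l,0)\ls\Omega(j,0)+\kappa/\tau .
$$
Hence $(1+\sg\sm)\Omega(1+\sm\sg)\ls\Omega+\kappa/\tau$.
\end{proof}

\begin{corollary}\label{cor-block}
Let $f\in C_0^\infty(1/3,3)$, $T>0$, $\tau=\jb T$ and $U=e^{-iTH}f(\sqrt H)P$. Let $U_0$ be the same function of $H_\alpha$. Then
\begin{align}
\|\eta_jU\eta_k\|&\ls\tau^{-1}\min\{1,(\jb j+\jb k)/\tau\}^{3/2}+\kappa\,\tau^{-3/2},\label{U1}\\
\|\eta_j(U-U_0)\eta_k\|&\ls\tau^{-1/2}\jb j^{-1/4}\jb k^{-1/2},\label{U2}\\
\|\eta_jU\eta_k\|+\|\eta_kU\eta_j\|&\ls\jb k^{-1}\qquad\text{if }|j|\ls1\text{ and }\jb k\gtrsim\tau.\label{U3}
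\end{align}
\end{corollary}

\begin{proof}
By Stone's formula, $U$ is the strong limit of $\frac1{\pi i}\int e^{-iT\lambda^2}\lambda f(\lambda)(R-R^*)\,d\lambda$ as $\eps\to0$. Van der Corput's lemma, and integration by parts for $|\rho|\le T/2$, give
$$
\Big|\int e^{-iT\lambda^2\pm i\lambda\rho}\lambda f(\lambda)\,d\lambda\Big|\ls\tau^{-1/2}\omega(\rho).
$$
So \eqref{U1} follows from Proposition \ref{prop-w}. For \eqref{U2} use also \eqref{3g} and the identity $\eta_j(R-R_0)\eta_k=-\eta_jRWR_0\eta_k$, valid for $|j|,|k|\ge3$. For the other $j,k$ the bound by $\sg$ suffices.

For $\jb k\sim\tau$, \eqref{U3} follows from \eqref{U1}. For $|k|\gg\tau$ we use the Combes-Thomas argument. Let $\phi$ be a bounded smooth function which vanishes on $|x|\le2$, is comparable to $|k|$ near $k$, and has first and second derivatives $\mathcal O(1)$. For $\zeta$ in a bounded set and $|s|\le1$, the interior estimate gives $\|(e^{s\phi}He^{-s\phi}-H)(H-\zeta)^{-1}\|\ls|s|/|\im\zeta|$. Taking $|s|$ a small multiple of $|\im\zeta|$, we get
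$$
\|\eta_j(H-\zeta)^{-1}\eta_k\|\ls|\im\zeta|^{-1}e^{-c|k||\im\zeta|}.
$$
Let $\tilde\Phi$ be a compactly supported almost analytic extension of $f(\sqrt{\,\cdot\,})$. The Helffer-Sj\"ostrand formula $U=\frac1\pi\int\bar\pd\tilde\Phi(\zeta)\,e^{-iT\zeta}(H-\zeta)^{-1}d^2\zeta$ now yields \eqref{U3} for $T\le c|k|/2$.
\end{proof}

\subsection{Low energy behavior}
Let $\Y_s=|x|^sL^\infty$.

\begin{lemma}\label{lem-low}
Let $\mu>0$ and $V\in L^1$. Then $H=H_\alpha+V$ is well defined and $1-P$ has finite rank. Moreover:
\begin{enumerate}
\item[(a)] For $|s|\le\mu$, $G_0V$ is compact in $\Y_s$ with norm $\ls\|V\|_1+\|V\|_1^{1/2}$, and $\ker(1+G_0V)=\NN$. Every $\psi\in\NN$ satisfies $|\psi|\ls\min\{|x|,|x|^{-1}\}^\mu$ and $\chi(\lambda x)\psi\in D(H)$. Also $\ker H=\NN\cap L^2$.
\item[(b)] Let $\lambda\|u\|+\lambda^{-1}\|Hu\|\le1$, $v=\chi(\lambda x)u$ and $g=Hv$. Then $\|g\|\ls\lambda$, $v\in\Y_\mu$, $(1+G_0V)v=G_0g$ and $\|G_0g\|_{\Y_\mu}\ls\lambda^\mu$.
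\end{enumerate}
\end{lemma}

\begin{proof}
On an annulus $|x|\sim D$ we have $\|V\|_{L^2}\ls D^{-1}\|V\|_1^{1/2}$. With \eqref{g0} this gives the norm bound in (a). With Sobolev's inequality on dyadic annuli and Hardy's inequality $Q_\alpha[u]\ge\mu^2\|u/|x|\|^2$, \cite{LW}, it gives $\int|V||u|^2\ls\|V\|_1^{1/2}Q_\alpha[u]$.

Write $V=V_1+V_2$ with $V_1=V1_{1/n<|x|<n}$. For large $n$ we have $|V_2|\le\frac12H_\alpha$, and $G_0V_2$ is a strict contraction in every $\Y_s$, $|s|\le\mu$, and in the energy space $\mathcal E$, the completion of $C_0^\infty(\R^2\setminus\{0\})$ in $Q_\alpha^{1/2}$. So the form sum exists. On $\Ran(1-P)$ we have $Q_\alpha[u]\ls\|u\|^2_{L^2(1/n<|x|<n)}$, so this space is finite dimensional by Rellich's theorem. The functions $|x|^{-s}G_0(x,\cdot)$, $x\ne0$, form a precompact subset of $L^1(1/n<|y|<n)$. Hence $G_0V_1$ is compact in $\Y_s$, and so is its norm limit $G_0V$.

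Suppose that $v$ lies in $\mathcal E$ or in some $\Y_s$, and that $(1+G_0V)v=G_0g$ with $g\in L^2$ compactly supported. Then $v=(1+G_0V_2)^{-1}G_0(g-V_1v)$, so the Neumann series puts $v$ in $\mathcal E\cap\Y_\mu\cap\Y_{-\mu}$. Also, $L$ has no non-zero bounded null function, because its null modes are $r^{\pm\nu_m}e^{im\theta}$. These two facts give the rest of (a). Together with the interior estimate and \eqref{g0g} they give (b).
\end{proof}

\section{\bf Time decay}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-1}}\label{ss-1}
For $\lambda|x|\ge1$ the inequality in $(S_\sigma)$ is the interior estimate, so only $\lambda|x|\le1$ matters. The first two implications below hold for all $|\sigma|<1$.

\emph{$(D_\sigma)\Rightarrow(H_\sigma)$.} Extend $e^{-E}$ from $E\ge0$ to a Schwartz function whose moments of order $0$ and $1$ vanish. Then $e^{-tH}P=\int\phi(s)e^{-istH}P\,ds$ with $\phi$ Schwartz and $\phi(s)=\mathcal O(s^2)$. Integrate $(D_\sigma)$, using $w(a/|s|)\le w(a)\max\{|s|,|s|^{-1}\}$.

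\emph{$(H_\sigma)\Rightarrow(S_\sigma)$.} If $u$ has spectral support in $(0,\Lambda^2]$, then $(H_\sigma)$ with $t=\Lambda^{-2}$ gives $|u(x)|\ls\Lambda w(\Lambda|x|)\|u\|$. Decompose a general $u$ at $\Lambda=2^n\lambda$, $n\ge0$, and sum.

\smallskip
We now assume $(S_\sigma)$ and prove $(D_\sigma)$. We may take $t>0$.

\emph{Step 1: $(S_\sigma)$ extends to $D(H)\cap(\ker H)^\perp$.} Since $1-P$ has finite rank, every $\phi\in\Ran(1-P)$ equals $(1-P)h$ for some $h\in C_0^\infty(\R^2\setminus\{0\})$. Thus $\phi=-Ph=\mathcal O(|x|^\sigma)$ near the origin. Eigenfunctions with negative eigenvalues also decay exponentially, so they are $\mathcal O(|x|^\sigma)$ everywhere. As $\lambda^{1+\sigma}+\lambda^{\sigma-1}\ge1$, the claim follows. This is the only use of the finite rank.

The extended inequality holds for every $H_N$ with the same constant. It gives $\|1_{|x|<\delta}1_I(H_N)\|\ls\delta^{1+\sigma}$, so all $H_N$ are admissible with one $\delta$. By Lemma \ref{lem-lap} the positive spectrum is absolutely continuous, and $P=P_c$.

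\emph{Step 2: from blocks to kernels.} Let $H$ stand for any $H_N$ in this step, and let $u$ have spectral support in $[1/9,9]$. We claim that
\begin{equation}\label{point}
|u(x)|\ls w(|x|)\sum_{n=-1}^1\|1_{|\cdot-x|<4}\,H^nu\| .
\end{equation}
For $|x|\ge1/2$ this is the interior estimate. Let $|x|<1/2$ and let $\Pi$ be the projection onto $\ker H$. Step 1 bounds $((1-\Pi)\chi u)(x)$ as required.

Since $H\chi H^{-1}u=\chi u+h$ with $h=[L,\chi]H^{-1}u$, we have $(\Pi\chi u)(x)=-\jb{h,\phi}$, where $\phi\in\ker H$ represents the functional $f\mapsto(\Pi f)(x)$. Let $0\le\gamma\in C_0^\infty(\{1/2<|y|<3\})$ equal $1$ on the support of $h$. The function $\gamma^4\phi$ vanishes near $x$. Hence, by Step 1 and Caccioppoli's inequality,
$$
\|\gamma^2\phi\|^2=-\big((1-\Pi)\gamma^4\phi\big)(x)\ls w(|x|)\big(\|\gamma^4\phi\|+\|[L,\gamma^4]\phi\|\big)\ls w(|x|)\,\|\gamma^2\phi\| .
$$
So $|\jb{h,\phi}|\ls w(|x|)\|h\|$, which proves \eqref{point}.

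\emph{Step 3: summation.} Let $\beta(s)=\chi(s)-\chi(2s)$, let $N$ run through a geometric progression of ratio $2$, and put $K_N=e^{-itH}\beta(\sqrt H/N)P$. By symmetry assume $|x|\le|y|$, and set
$$
X=N|x|,\quad Y=N|y|,\quad T=N^2t,\quad\tau=\jb T,\quad\xi=\frac{|x||y|}t=\frac{XY}T .
$$
Apply \eqref{point} in both variables, and then \eqref{U1} to $H_N$:
\begin{equation}\label{KN}
t|K_N(x,y)|\ls w(X)w(Y)\,T\big(\tau^{-1}\min\{1,\jb Y/\tau\}^{3/2}+\kappa_N\tau^{-3/2}\big).
\end{equation}
Here $\kappa_N\ls1$ is the constant $\kappa$ of $V_N$. For $T\ge1$,
\begin{equation}\label{kap}
\kappa_N\ls T^{-1/2}+\int|V(x')|\min\Big\{\frac{|x'|}{Nt},\frac{Nt}{|x'|}\Big\}^{1/2}dx' .
\end{equation}
Hence $\sum_{T\ge1}\kappa_N\ls1$ if $V\in L^1$, which is needed only for $\sigma=1/2$. We show that $t\sum K_N(x,y)$ is $\mathcal O(w(\xi))$ over each of four ranges of $N$.

\begin{enumerate}
\item[(i)] $Y\le1$. Here $T\le1/\xi$, and \eqref{KN} is $\ls\xi^\sigma T^{1+\sigma}(\tau^{-5/2}+\kappa_N\tau^{-3/2})$. The terms with $T\le1$ sum to $\ls\xi^\sigma\min\{1,1/\xi\}^{1+\sigma}\le w(\xi)$. Terms with $T>1$ occur only if $\xi<1$, and sum to $\ls\xi^\sigma$.

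\item[(ii)] $Y>1$ and $X\ge\xi$. Here $T\ge Y$, and \eqref{KN} is $\ls w(X)\big((\xi/X)^{3/2}+\kappa_N(\xi/X)^{1/2}\big)$. Since $w(X)\le w(\xi)(X/\xi)^{\max\{\sigma,0\}}$, the sum is $\ls w(\xi)$.

\item[(iii)] $Y>1$ and $X<\min\{1,\xi\}$. Here $Y\gtrsim\tau$. By \eqref{U3} and \eqref{point}, $t|K_N(x,y)|\ls X^\sigma T/Y=X^{1+\sigma}/\xi$. The sum is $\ls\min\{1,\xi\}^{1+\sigma}/\xi\le w(\xi)$.

\item[(iv)] $1\le X<\xi$. Here $T<Y$ and $w(\xi)=1$. Let $K_N^0$ correspond to $H_\alpha$. Apply the interior estimate for $L=H_N-V_N$ to $U-U_0$ in both variables. Use \eqref{U2} for the terms without $V_N$ and \eqref{U1} for the others. This gives
$$
t|(K_N-K_N^0)(x,y)|\ls T^{1/2}X^{-1/4}Y^{-1/2}+X^{-2}\ls X^{-1/4},
$$
which is summable. The sum of the $\beta(\cdot/N)$ over this range telescopes to a difference of two dilates of $\chi$. These multipliers are uniformly bounded on $L^1(\R^2)$. So the corresponding kernel for $-\Delta$ is $\mathcal O(1/t)$, and by \eqref{avg} and \eqref{b} so is $\sum K_N^0$.
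\end{enumerate}
The same bounds hold for the partial sums over intervals of $N$, which converge strongly to $e^{-itH}P$. This proves $(D_\sigma)$.\qed

\subsection{Proof of Theorem \ref{thm-2}}
By Lemma \ref{lem-low} and the Fredholm alternative, $1+G_0V$ is invertible in $\Y_\mu$. Part (b) of that lemma then gives $(S_\mu)$ on all of $D(H)$, and \eqref{main} follows from Theorem \ref{thm-1}.

We next note that $H_N\to H_\alpha$ in the strong resolvent sense as $N\to0$. Indeed, $(H_N-i)^{-1}f$ is bounded in $L^2\cap L^\infty$ by $(S_\mu)$, and $V_N\to0$ in $L^1_{loc}(\R^2\setminus\{0\})$. So any weak limit solves $(L-i)u=f$. This equation has only one solution in $L^2\cap L^\infty$, since the Bessel functions $K_\nu$ are unbounded at zero. Thus the resolvents converge weakly to $(H_\alpha-i)^{-1}$, and therefore strongly.

Let $\|u\|+\|H_Nu\|\le1$, $g=H_N(\chi u)$ and $e_m=r^\mu e^{im\theta}$. Sums over $m$ are now restricted to $\nu_m=\mu$. By \eqref{g0}, for some $\eps>0$,
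$$
G_0g=\sum l_m(u)\,e_m+\mathcal O\big(r^\mu\min\{1,r\}^\eps\big),\qquad l_m(u)=\frac1{4\pi\mu}\int g\,r^{-\mu}e^{-im\theta}dx .
$$
Here $l_m(u)=\jb{H_Nu,p_m}+\jb{u,p_m'}$, with $p_m,p_m'\in L^2$ independent of $N$ and $V$. Undoing the dilation in Lemma \ref{lem-low}(b), we get
$$
N^{-\mu}(\chi u)(N\cdot)=\sum l_m(u)\Psi_m+E-(1+G_0V)^{-1}G_0VE,\qquad|E|\ls r^\mu\min\{1,Nr\}^\eps .
$$
The norm bound of Lemma \ref{lem-low}(a), applied to $V\min\{1,Nr\}^\eps$, shows that $G_0VE\to0$ in $\Y_\mu$. Thus, for fixed $x$ and uniformly in $u$,
$$
N^{-\mu}u(Nx)=\sum l_m(u)\Psi_m(x)+o(1).
$$
Use this in both variables, together with the resolvent convergence. For $\Phi\in C_0^\infty(\R_+)$ we obtain
\begin{equation}\label{scal}
\lim_{N\to0}N^{-2\mu}\Phi(H_N)(Nx,Ny)=\sum c_{mm'}(\Phi)\,\Psi_m(x)\overline{\Psi_{m'}(y)},
\end{equation}
with coefficients that do not depend on $V$.

Fix $x,y$ and take $N=2^nt^{-1/2}$, so that $T=4^n$. For each $n$, \eqref{scal} gives the limit of $t^{1+\mu}K_N(x,y)$ as $t\to\infty$. For $t\ge1$ we have $\jb Y\ls\tau^{1/2}$ and $w(X)w(Y)\le(\xi T)^\mu$. So by \eqref{KN}, $t^{1+\mu}|K_N(x,y)|$ is $\ls T$ for $T\le1$ and $\ls T^{-1/4}+\kappa_N$ for $T\ge1$. By \eqref{kap} the tails of the sum over $n$ are small uniformly in $t\geq1$.

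Hence the limit in \eqref{limit} exists and equals $\sum c_{mm'}\Psi_m(x)\overline{\Psi_{m'}(y)}$, with $c_{mm'}$ independent of $V$. For $V=0$ we have $\Psi_m=e_m$, and the coefficients are read off from \eqref{heat} and $I_\nu(z)\sim(z/2)^\nu/\Gamma(1+\nu)$. This proves \eqref{limit} pointwise.

For $s>1+\mu$, \eqref{main} and dominated convergence give convergence in the weighted Hilbert-Schmidt norm. Finally, $\Psi_m=e_m+o(r^\mu)$ at infinity, by the splitting $V=V_1+V_2$. So the limit does not belong to $\mathscr B(s,-s)$ for $s\le1+\mu$, and no uniform bound is possible there.\qed

\subsection{Proof of Theorem \ref{thm-3}}
Let $\psi\in\NN$ be $\mathcal O(r^{-s})$ at infinity. Decrease $\eps$ so that $s+\eps$ is none of the $\nu_m$. Inserting \eqref{g0} in $\psi=-G_0V\psi$ gives
$$
\psi=\sum_{\nu_m<s+\eps}c_mr^{-\nu_m}e^{im\theta}+\mathcal O(r^{-s-\eps}).
$$
By iteration, either $\nu=\nu(\psi)$ is infinite, or $\psi=r^{-\nu}\Theta(\theta)+\mathcal O(r^{-\nu-\eps})$ for some $\eps>0$, where $\Theta\neq0$ consists of modes with $\nu_m=\nu$. So the finite values of $\nu(\psi)$ lie among $\mu,\,1-\mu,\,1+\mu,\,2-\mu,\,2+\mu,\dots$, which gives the possible values of $\sigma_*$.

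\emph{Sufficiency.} We verify $(S_{\sigma_*})$. Let $u\in\Ran P$, $v$ and $g$ be as in Lemma \ref{lem-low}(b). Since $1+G_0V$ is Fredholm,
$$
v=\psi+v_1,\qquad\psi\in\NN,\qquad|v_1|\ls(\lambda|x|)^\mu .
$$
If $\lambda\ge\lambda_0>0$, then $|v|\ls1$ on any fixed compact subset of $\R^2\setminus\{0\}$. As $\dim\NN<\infty$, this gives $\|\psi\|_{\Y_\mu}\ls\lambda^\mu$, which suffices. So let $\lambda$ be small.

Choose a basis $\psi_i$ of a complement of $\ker H$ in $\NN$ with linearly independent leading terms, and put $a_i=\nu(\psi_i)<1$. Write $\psi=\sum c_i\psi_i+c\phi$, with $\phi\in\ker H$ and $\|\phi\|=1$ (or $c=0$). On $2<\lambda|x|<4$ we have $\psi=-v_1$. Therefore
\begin{equation}\label{ci}
\sum|c_i|\lambda^{a_i}\ls1+\lambda^{1+\mu}|c| .
\end{equation}
Let $a$ be the minimum of $2+\mu$ and of $\nu(\cdot)$ on $\ker H\setminus\{0\}$. Then $\sigma_*\le a-2$ and $\sigma_*\le-a_i$. Since $u\perp\phi$, we have the first of the following bounds, where all integrals are over $|x|<1/\lambda$:
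$$
\Big|\int u\bar\phi\Big|\ls\lambda^{a-2},\qquad\Big|\int\psi_i\bar\phi\Big|\ls1+\lambda^{a_i+a-2},\qquad\Big|\int v_1\bar\phi\Big|\ls\lambda^{a-2}.
$$
The second has no logarithm, because the leading terms of $\psi_i$ and $\phi$ are orthogonal on circles. The third is immediate if $a<2+\mu$. If $a=2+\mu$, only the modes $\nu_m=2+\mu$ of $v_1=G_0g-G_0Vv_1$ meet the leading term of $\phi$. By \eqref{g0} these are $\mathcal O(\lambda r+\lambda^\mu r^{\mu-\eps})$ for $r\ge1$, which gives the bound.

It follows that $|c|\ls\lambda^{\sigma_*}(1+\sum|c_i|\lambda^{a_i})$. Since $\sigma_*+1+\mu>0$, \eqref{ci} yields $|c|\ls\lambda^{\sigma_*}$ and $|c_i|\ls\lambda^{-a_i}$. Finally $|\psi_i|\ls|x|^{-a_i}$ and $|\phi|\ls|x|^{\sigma_*}$. So $|u(x)|\ls(\lambda|x|)^{\sigma_*}$ for $\lambda|x|\le1$.

\emph{Necessity.} Assume $(S_\sigma)$, and let $\psi\in\NN$ have $\nu=\nu(\psi)<\infty$. Put $f=\chi(\lambda x)\psi$ if $\nu<1$, and $f=J(\lambda x)\psi$ if $\nu>1$. As $\lambda\to0$ we have $\lambda\|f\|+\lambda^{-1}\|Hf\|\ls\lambda^\nu$. So $Pf=\mathcal O(\lambda^{\sigma+\nu})$ on compact subsets of $\R^2\setminus\{0\}$.

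If $\nu<1$ and $\sigma>-\nu$, then $(1-P)f\to\psi$ on such sets. This puts $\psi$ in the finite dimensional space $\Ran(1-P)\subset L^2$, which is impossible. If $\nu>1$, then $(1-P)f=-Pf$ on such sets. Hence $\lambda^{2\nu-2}\ls\jb{f,\psi}\ls\|(1-P)f\|\ls\lambda^{\sigma+\nu}$, and $\sigma\le\nu-2$.\qed

\subsection{Proof of Corollary \ref{cor}}
In case (a) the diamagnetic inequality gives $e^{-tH}(x,x)\le(4\pi t)^{-1}$. So $P=1$ and $(H_0)$ holds.

In case (b) we prove $(S_0)$ on all of $D(H)$, so that Step 1 of section \ref{ss-1} is not needed. For $\lambda\ge\lambda_0$ it is Sobolev's inequality. If it failed for small $\lambda$, there would be $\lambda_n\to0$ and $v_n$ supported in $|x|\le2/\lambda_n$, such that $\|v_n\|_\infty=1$ and $g_n=Hv_n$ satisfies $\|g_n\|=o(\lambda_n)$.

Let $G(x,y)=-\frac1{2\pi}\log(|x-y|/\jb x)$. The operator $GV$ is compact in $L^\infty$ and maps it boundedly into $\jb x^{-\eps}L^\infty$, for some $\eps\in(0,1)$. Since $\int\Delta v_n=0$, we have $v_n+GVv_n=Gg_n$. Thus, uniformly on $|x|\le2/\lambda_n$,
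\begin{equation}\label{log}
v_n+GVv_n=c_n\log(\lambda_n\jb x)+o(1),\qquad c_n=\frac1{2\pi}\int g_n\to0 .
\end{equation}
Along a subsequence, $c_n\log\lambda_n$ has a limit $c$, and $v_n$ converges locally uniformly to a solution $\psi=c-GV\psi$ of $H\psi=0$. Now
$$
0=\int g_n\bar\psi=2\pi c_n\bar c+\mathcal O(\lambda_n^\eps).
$$
Multiplying by $\log\lambda_n$ gives $c=0$. Hence $\psi$ tends to zero at infinity, so $\psi=0$. Then \eqref{log} gives $\|v_n\|_\infty\to0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop-opt}}
We may take $\alpha=\mu$. In both cases $P=1$.

(a) We use quasimodes, cf.~\cite{GVV}. Let $0\le V_0\in C_0^\infty(1,3)$ equal $(r-2)^2$ near $r=2$. Let $u$ be $r^{-1/2}e^{-(r-2)^2/2h}$ times a fixed cut-off to that neighborhood. Then $\|(L+h^{-2}V_0-h^{-1})u\|\le C\|u\|$ and $\|u\|_1^2\ls h^{1/2}\|u\|^2$. If $V=h^{-2}V_0$ on $1<r<3$, then $|\jb{e^{-itH}u,u}|\ge\frac12\|u\|^2$ at $t=1/(2C)$. So the constant in $(D_0)$ is $\gtrsim h^{-1/2}$. This constant is invariant under dilations. It remains to take $V=\sum_kD_k^{-2}h_k^{-2}V_0(r/D_k)$, with $h_k\to0$ and $D_k\to\infty$ fast enough.

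(b) Let $\psi=r^\mu a(r)$ solve $(L+V)\psi=0$ with $a=1$ near zero. Then $(r^{1+2\mu}a')'=r^{1+2\mu}Va$. Since $H\ge\frac12H_\alpha$, the function $a$ has no zero, and so it decreases. Integrating twice gives $2\mu(1-a(\infty))=\int_0^\infty|V|a\,r\,dr$. As $V\notin L^1$, this forces $a(\infty)=0$. Inequality $(S_\mu)$ for $\chi(\lambda x)\psi$, with $\lambda\to0$, would now give $\psi=0$. So $(S_\mu)$ fails, and with it $(D_\mu)$.\qed

\subsection{Proof of Theorem \ref{thm-4}}
Let $H=(i\nabla+A)^2$. After a dilation and a gauge transformation, $A=A_{ab}$ for $|x|\ge1/2$. We may assume $t>0$ and $|x|\le|y|$. By Yajima's construction of the propagator \cite{Ya}, which applies since $B\in C_0^\infty$ and $A$ has bounded derivatives, there is $t_0>0$ such that the kernel is $\mathcal O(1/t)$ for $t\le t_0$. So let $t\ge t_0$.

\smallskip
\emph{Low energies.} With $\sigma=\mu$ we claim that
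\begin{equation}\label{SA}
|u(x)|\ls w(\lambda\jb x)\big(\lambda\|u\|+\lambda^{-1}\|Hu\|\big),\qquad0<\lambda\le1 .
\end{equation}
For $\mu=0$, and for $\lambda|x|\ge1$, this follows from the diamagnetic inequality. Otherwise normalize the bracket to $1$ and put $v=\chi(\lambda x)u$. Then $\|Hv\|\ls\lambda$ and $Jv=G_0(JHv+[L,J]v)$. By \eqref{g0} and \eqref{g0g},
$$
|Jv(x)|\ls(\lambda|x|)^\mu+|x|^{-\mu}\|v\|_{L^2(|x|<3)} .
$$
It suffices to show that $\|v\|_{L^2(|x|<3)}\ls\lambda^\mu$. If this were false, normalized functions $v$ would converge locally to a solution $\psi\ne0$ of $H\psi=0$ with $\psi=\mathcal O(|x|^{-\mu})$. Then $\|(i\nabla+A)(\chi(\cdot/D)\psi)\|=\|\psi\nabla\chi(\cdot/D)\|\to0$ as $D\to\infty$. So $|\psi|$ is constant, hence zero, a contradiction.

By \eqref{SA}, the dilated operators $H_N$ satisfy \eqref{adm} with one $\delta$ for all $N\le1$. For $N\le N_0:=\delta/4$ they are therefore admissible, with $V=0$. Steps 2 and 3 of section \ref{ss-1} apply to these $N$, with $\Pi=0$, $X=N\jb x$ and $Y=N\jb y$. They give the desired bound for $e^{-itH}\chi(\sqrt H/N_0)$.

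\smallskip
\emph{High energies.} Let $\Theta(\lambda)=J(\lambda/N_0)$. It remains to show that
\begin{equation}\label{high}
|e^{-itH}\Theta(\sqrt H)(x,y)|\ls t^{-1}\min\{1,\jb y/t\}^{1/2}.
\end{equation}
We use Stone's formula with a further cut-off $\chi(\lambda/\Lambda)$. All bounds are uniform as $\Lambda\to\infty$. From now on $R$ and $R_0$ are the boundary values at $\lambda^2+i0$, $\lambda\ge N_0$. Those at $\lambda^2-i0$ are treated in the same way.

We say that a function of $\lambda$ has \emph{size} $F$ if it and each of its $\lambda$-derivatives are $\mathcal O(F)$. The operator $H$ is a smooth long range perturbation of $-\Delta$ with the Euclidean metric. It has no positive eigenvalues, by Rellich's argument and unique continuation. The standard resolvent estimates \cite{JMP}, \cite[Sect.~5]{Ro} therefore say that $\chi_1R\chi_1$ has size $\lambda^{-1}$ in operator norm, for every $\chi_1\in C_0^\infty(\R^2)$.

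If $a$ has size $\lambda^C$, integration by parts gives
\begin{equation}\label{O1}
\Big|\int e^{-it\lambda^2}\Theta\,a\,d\lambda\Big|\ls t^{-2}.
\end{equation}
If $a$ has size $\lambda^{-1/2}$ and $\rho\ge0$, then
\begin{equation}\label{O2}
\Big|\int e^{-it\lambda^2\pm i\lambda\rho}\,\Theta\,\lambda a\,d\lambda\Big|\ls t^{-1}\jb\rho^{1/2}\min\{1,\jb\rho/t\}.
\end{equation}
Indeed, for $\rho\le N_0t$ the phase is non-stationary. Otherwise split smoothly into unit intervals, use van der Corput's lemma on those near $\rho/2t$, and integrate by parts on the rest.

If $|y|\le6$, the kernel of the spectral density has size $\lambda^C$ by elliptic regularity, and \eqref{O1} gives \eqref{high}. Let $|y|>6$. By \eqref{res},
\begin{equation}\label{far}
R(\cdot,y)=JR_0(\cdot,y)-u,\qquad u=Rh,\qquad h=[L,J]R_0(\cdot,y).
\end{equation}
By Lemma \ref{lem-free} and Caccioppoli's inequality, $e^{-i\lambda|y|}h$ has size $\lambda(\lambda|y|)^{-1/2}$ in $L^2$. So $e^{-i\lambda|y|}u$ has size $(\lambda|y|)^{-1/2}$ in $L^2_{loc}$, and its gradient has $\lambda$ times that size. Since $J(\cdot/2)u=R_0[L,J(\cdot/2)]u$, we conclude that
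\begin{equation}\label{u}
e^{-i\lambda(|x'|+|y|)}u(x')\quad\text{has size}\quad(|x'||y|)^{-1/2}\qquad\text{for }|x'|\ge5 .
\end{equation}
If $|x|\ge5$, we split the $\lambda$-integral by means of $\chi(\lambda/|x|)$ into the two ranges below. If $|x|<5$, only the second occurs. In each range the leading term is the free Green function at $x-y$, times a constant of modulus one which is the same for $\pm i0$. Its contribution to the spectral density is a Bessel function of $\lambda|x-y|$. This is covered by \eqref{O1} if $|x-y|\le1$, and by \eqref{O2} otherwise.

\emph{The range $\lambda\le2|x|$.} Use \eqref{far}. By Lemma \ref{lem-free} and \eqref{u}, the remaining terms are $e^{i\lambda(|x|+|y|)}$ times a function of size $(\lambda|y|)^{-1/2}$. Now \eqref{O2} applies.

\emph{The range $\lambda\gtrsim\jb x$.} Let $\varphi(x')$ be the line integral of $A$ along the segment from $x$ to $x'$. Then
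$$
\tilde A(x'):=A-\nabla\varphi=(x'-x)^\perp\int_0^1sB(x+s(x'-x))\,ds
$$
is orthogonal to $x'-x$, so $\tilde A\cdot\nabla$ annihilates functions of $|x'-x|$. Put
$$
\Gamma(x')=\tfrac i4\,e^{-i\varphi(x')}H_0^{(1)}(\lambda|x'-x|),\qquad W_x=|\tilde A|^2-i\operatorname{div}\tilde A .
$$
Green's formula for complex energies, and passage to the limit, give
\begin{equation}\label{near}
R(x,y)=\Gamma(y)-\int\Gamma(x')\,W_x(x')\,R(x',y)\,dx' .
\end{equation}
The formula for $\tilde A$ shows that $|W_x|\ls\min\{1,\jb x/|x'-x|\}^2$, and that $W_x=0$ unless the segment $[x,x']$ meets the unit disc. The part of the integral over $|x'|\le5$ is $e^{i\lambda(|x|+|y|)}$ times a function of size $(\lambda|y|)^{-1/2}$, by Cauchy-Schwarz. It is covered by \eqref{O2}.

Split the rest of the support of $W_x$ into the sets $\Sigma_D$ where $|x'|\sim D$, with $D$ dyadic. On $\Sigma_D$ we have $|x'-x|\sim D+\jb x$. Moreover, $\Sigma_D$ lies in a rectangle with sides $\sim D$ and $\sim1+D/\jb x$. Therefore
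$$
\int_{\Sigma_D}|W_x|\ls\min\{D,\jb x\},\qquad\int_{\Sigma_D}\frac{|W_x(x')|}{|x'-y|^{1/2}}\,dx'\ls\frac{\min\{D,\jb x\}}{(D+|y|)^{1/2}} .
$$
By \eqref{far}, \eqref{u} and Lemma \ref{lem-free}, the integrand of \eqref{near} on $\Sigma_D$ is a sum of three terms $e^{i\lambda\rho}a$. Here $0\le\rho\ls D+|y|$, and $a$ has size
$$
\lambda^{-1/2}(D+\jb x)^{-1/2}\,|W_x(x')|\,\Big((\jb x\,|x'-y|)^{-1/2}+(D|y|)^{-1/2}\Big),
$$
where we used $\lambda\gtrsim\jb x$. Apply \eqref{O2} and integrate over $\Sigma_D$. Since $\jb x\ls|y|$, the total is
$$
\ls t^{-1}\sum_D\min\Big\{\frac D{\jb x},\frac{\jb x}D\Big\}^{1/2}\min\Big\{1,\frac{D+|y|}t\Big\}\ls t^{-1}\min\{1,\jb y/t\}^{1/2}.
$$
This proves \eqref{high}. As $\mu\le1/2$, the theorem follows.\qed

\end{document}
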